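# Critical Casimir force for a wall with random adsorption preference: exact bounds and surface universality classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Ising and Blume–Capel films in $d\ge2$ dimensions. One wall is homogeneous, and the other consists of frozen spins, each positive with probability $p$. We prove inequalities that bound the quenched Casimir force in terms of films without disorder. For every $p>1/2$, near the critical point, the force lies between the $(+,+)$ forces at thicknesses $L$ and $L+c$, with $c$ independent of $L$. A companion bound identifies every $p<1/2$ with the $(+,-)$ class. At $p=1/2$, finite-size scaling of the pure film and the Harris condition $y_{h_1}<(d-1)/2$ imply that the whole scaling function equals that of an open wall. This applies in three dimensions, although the disorder is infinitely strong. Under the same conditions, two random walls give the scaling function of two open walls.

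## I. Introduction

Two walls immersed in a near-critical fluid interact through the fluctuations of its order parameter [1]. This critical Casimir force has been measured in binary liquid mixtures [2]. Its scaling function is fixed by the universality class (UC) of the bulk transition and by those of the surfaces; see Ref. [3] for a review. A wall that favors one component belongs to the normal UC, denoted by $+$ or $-$. A neutral wall belongs to the ordinary UC, denoted by $o$, which corresponds to Dirichlet boundary conditions (BC).

A chemically disordered wall acts as a random surface field. According to a Harris-type criterion [4,5], a weak random field of zero mean is irrelevant at the ordinary transition if the surface magnetic exponent obeys $y_{h_1}<(d-1)/2$. This holds in three dimensions, where $y_{h_1}=0.7249(6)$ [6]. The case $d=2$ is marginal and shows logarithmic corrections [7,8]. The criterion is perturbative, so it does not exclude another fixed point at strong disorder.

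Parisen Toldin [9] examined this possibility by simulating a three-dimensional Blume–Capel film. One wall was of type $+$, and the other was made of independent frozen spins, positive with probability $p$. The data support the $(+,o)$ scaling function at $p=1/2$. For several other values of $p$ they support the $(+,\pm)$ critical amplitudes, with a crossover in the variable $(p-1/2)L^{y_{h_1}}$. Maciołek *et al.* [10] simulated random fields on both walls. They confirmed the weak-disorder prediction, but at strong disorder their curves differ from the $(o,o)$ scaling function.

For random surface *bonds*, Diehl obtained nonperturbative results from the Griffiths inequalities [11]. These inequalities fail for fields of both signs. An inequality of Ding, Song, and Sun [12] does allow such fields, and we shall see that it bounds the force from one side.

Here we derive the opposite bound and use it to determine the UC of the wall of Ref. [9] for every $p$. The main step is to sum over a slab of $k$ layers next to the random wall. Each frozen spin has only a weak influence on the far side of the slab. The slab can therefore be replaced by a nonrandom one, at the price of a small change of $p$. The resulting inequalities are rigorous. To deduce scaling functions from them we use finite-size scaling (FSS) of *pure* films, and we make no assumption on the disordered system.

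Section II defines the model and states the FSS input. Section III develops the comparison inequalities, which are applied to the force in Sec. IV. Section V contains a summary and the points left open.

## II. Model and Finite-Size Scaling

The film has $L$ layers of fluctuating spins on the hypercubic lattice. It is periodic in the lateral directions, with area $A=L_\parallel^{d-1}$, and $x$ denotes a lateral position. The Gibbs weight is $e^{-\mathcal H}$, with

$$
\mathcal H=-\beta\sum_{\langle ij\rangle}S_iS_j+D\sum_iS_i^2-\sum_x\left(h_xS_{x,1}+h'_xS_{x,L}\right),\qquad S_i=0,\pm1 .\tag{1}
$$

We assume $D\le\ln2$. This includes the Ising limit $D\to-\infty$ and the improved model $D=0.655$ of Ref. [9].

We write $Z_L(h,h')$ for the partition function. A wall of type $\pm$ exerts the field $\pm\beta$, and an open wall exerts none. The random wall exerts $h_x=\beta s_x$, where the $s_x=\pm1$ are independent and positive with probability $p$. Denoting the disorder average by $[\,\cdot\,]_p$, the free energy per area opposite a $+$ wall is

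$$
f_p(L)=-A^{-1}\,[\ln Z_L(\beta s,\beta)]_p .\tag{2}
$$

We define $f_{++}=f_1$, $f_{+-}=f_0$, $f_{+o}$, and $f_{oo}$ in the same way. For any BC, the force per area in units of $k_BT$ is

$$
F(L)=f(L)-f(L+1)+f_{\rm bulk}.\tag{3}
$$

All inequalities below compare films with the same $\beta$ and the same finite $L_\parallel$.

The FSS limit is $L\to\infty$ with $L_\parallel\gg L$, at fixed $\tau\propto(\beta_c/\beta-1)L^{1/\nu}$. In this limit a pure film obeys $F\simeq L^{-d}\theta(\tau)$. We use only the consequence

$$
|F(\ell)|\le C\ell^{-d},\qquad L/2\le\ell\le3L,\tag{4}
$$

for the BC $(+,+)$, $(+,-)$, $(+,o)$, and $(o,o)$.

Let $m(k)=\langle S_{x,1}\rangle$ be the magnetization at the open surface of a pure $(+,o)$ film with $k$ layers. Its FSS form gives

$$
m(k)\le Ck^{-\Delta},\qquad k\le L,\qquad \Delta=d-1-y_{h_1}.\tag{5}
$$

The Harris condition reads $2\Delta>d-1$. In three dimensions $\Delta=1.2751(6)$ [6]. We take the standard scaling laws (4) and (5) as input, and indicate each place where they enter.

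To compare two forces we use the mean deviation of their scaled values,

$$
\delta_L(F,F')=L^{d-1}\sum_{\ell=L}^{2L-1}|F(\ell)-F'(\ell)| .\tag{6}
$$

If $\delta_L\to0$, then $\ell^d\{F(\ell)-F'(\ell)\}\to0$ for all but a vanishing fraction of these thicknesses. In particular, continuous scaling functions of $F$ and $F'$ must coincide.

## III. Comparison methods

### A. Known inequalities

Write $S_i$ as the mean of two Ising spins with mutual coupling $J_0$, where $e^{2J_0}=2e^{-D}$. For $D\le\ln 2$ we have $J_0\ge0$, so Eq. (1) becomes an Ising ferromagnet [13,14]. Below, $\sigma$ denotes a configuration of these Ising spins.

A function $U$ is *supermodular* if $U(\sigma\vee\sigma')+U(\sigma\wedge\sigma')\ge U(\sigma)+U(\sigma')$, where $\vee$ and $\wedge$ are the sitewise maximum and minimum. The function $-\mathcal H$ is supermodular for arbitrary fields. We use four published results.

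(i) *FKG inequality* [15]. For a weight $e^U$ with $U$ supermodular, increasing functions have nonnegative covariance. Hence adding an increasing function to $U$ raises the mean of every increasing function. Moreover, all second derivatives of $\ln Z$ with respect to the fields are nonnegative, so $\ln Z$ is supermodular in the fields.

(ii) *Griffiths inequalities* [16]. In a ferromagnet with nonnegative fields, the mean of a product of spins is nonnegative, and it is nondecreasing in all couplings and fields.

(iii) *Ding–Song–Sun inequality* (Theorem 1.1 of Ref. [12]). In any finite Ising ferromagnet, for arbitrary fields $h$ and fields $H\ge0$,

$$
\langle\sigma_u\rangle_{h+H}-\langle\sigma_u\rangle_{h-H}\le2\langle\sigma_u\rangle_H .\tag{7}
$$

(iv) *Continuity of the transition* (Theorem 1.2 of Ref. [14], and Ref. [17] for the Ising limit). For $D\le\ln2$ the spontaneous magnetization vanishes at $\beta_c$. Thus, if $M(n)$ is the magnetization at the center of a cube of side $2n-1$ with $+$ BC, then $M(n)\to0$ at $\beta_c$.

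By (ii), $m(k)\le M(k)$ for $L_\parallel\ge2k$. By (i) and (iii), a film of $k$ layers with arbitrary lower fields $h$ satisfies

$$
\left|\langle S_{x,1}\rangle_{h,h'}-\langle S_{x,1}\rangle_{h,h''}\right|\le2m(k)\qquad\text{if }|h'|,|h''|\le\beta .\tag{8}
$$

### B. Observables and the effective wall

Let $P$ be the probability that all spins in the top layer of a film of thickness $L+1$, with a $+$ upper wall, equal $1$. Then $PZ_{L+1}=e^{A\kappa}Z_L$, where $\kappa$ depends neither on $L$ nor on the lower wall. Therefore

$$
F(L)=\kappa+f_{\rm bulk}-A^{-1}[\ln P],\qquad
\ln P=-\int_\beta^\infty dH\sum_x\left(1-\langle S_{x,L+1}\rangle_H\right).\tag{9}
$$

The second identity follows by differentiating $\ln P$ with respect to a uniform upper field $H$. We also need

$$
\Gamma_p(L)=A^{-1}\left[\ln\frac{Z_L(\beta s,\beta)}{Z_L(\beta s,-\beta)}\right]_p=f_{1-p}(L)-f_p(L).\tag{10}
$$

Let $X$ denote either $\ln P$ or the logarithm in Eq. (10). Both have the following two properties.

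(a) $X=\ln\langle\varphi\rangle$ for a nonnegative increasing function $\varphi$ of the top layer. For Eq. (10), take $\varphi=\exp(2\beta\sum_xS_{x,L})$ and a $-$ upper wall.

(b) $X$ is an increasing function of magnetizations in films whose fields, apart from those of the lower wall, are nonnegative. For $\ln P$ this is Eq. (9). For Eq. (10), replace the upper wall by a single Ising spin $\sigma_w$ in zero field, coupled with strength $\beta$ to the top layer. Then $X=2\,{\rm artanh}\langle\sigma_w\rangle$.

By (a) and FKG, $F_p$ is nonincreasing in $p$ and $\Gamma_p$ is nondecreasing in $p$.

We now sum over the lowest $k$ layers. The remaining layers form a film $\Omega$ with an open lower surface and an extra weight $e^{V_s}$, where

$$
V_s(\sigma)=\ln Z_k(\beta s,\beta S_{\cdot,k+1}).\tag{11}
$$

By (i), $V_s$ is supermodular. Spin reversal gives $V_{-s}(-\sigma)=V_s(\sigma)$. Changing one $s_x$ from $-1$ to $+1$ adds to $V_s$ the function $g=\int_{-\beta}^{\beta}\langle S_{x,1}\rangle\,dh_x$. By FKG and Eq. (8),

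$$
g\ \text{is increasing},\qquad \max g-\min g\le\varepsilon_k\equiv4\beta m(k).\tag{12}
$$

The *averaged wall* $\bar V_q=[V_s]_q$ is nonrandom and supermodular, and $\bar V_{1/2}$ is even in $\sigma$. We write $X(V)$ for the value of $X$ when $\Omega$ carries the extra weight $e^V$.

### C. Comparison with an open wall

Let $\Omega$ be any finite Ising ferromagnet with couplings $J_{ij}$, and let $V$ be supermodular. In the presence of the weight $e^V$ and of fields $H$, denote the Boltzmann weight by $w_{V,H}$, its sum by $Z_V(H)$, and the Gibbs measure by $\mu_{V,H}$. We prove two inequalities.

First, if $V$ is even and $H\ge0$, then

$$
\langle\sigma_u\rangle_{V,H}\ge\langle\sigma_u\rangle_{0,H}.\tag{13}
$$

Second, for any supermodular $V$ and $|H'|\le H$,

$$
\left(\frac{Z_V(H)Z_V(-H)}{Z_V(H')Z_V(-H')}\right)^{1/2}\ge B\,\frac{Z_0(H)}{Z_0(H')},
\qquad B=\sum_\sigma\sqrt{\mu_{V,H'}(\sigma)\,\mu_{V,-H'}(-\sigma)} .\tag{14}
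$$

Equation (13) is not covered by (ii), because $V$ may contain multispin couplings of either sign.

We use Ginibre's duplicated variables [16]. Take a copy $\sigma$ with the weight $e^V$ and an independent copy $\tilde\sigma$ without it, and set $\zeta_i=\sigma_i\tilde\sigma_i$. If the copies have fields $h$ and $\tilde h$, then

$$
Z_V(h)Z_0(\tilde h)=\sum_\zeta Y_\zeta(h+\zeta\tilde h),\qquad
Y_\zeta(b)=\sum_\sigma e^{\sum J_{ij}(1+\zeta_i\zeta_j)\sigma_i\sigma_j+V(\sigma)+b\cdot\sigma}.
$$

At fixed $\zeta$ the exponent is supermodular.

To obtain Eq. (13), take $h=\tilde h=H$. At fixed $\zeta$, the mean of $\sigma_u$ vanishes for $b=0$ because $V$ is even. By FKG it is nonnegative for $b=(1+\zeta)H$. Hence $\langle\sigma_u-\tilde\sigma_u\rangle=\langle(1-\zeta_u)\sigma_u\rangle\ge0$.

To obtain Eq. (14), put $b=H'+\zeta H$, so that $|b|=H+\zeta H'$. Supermodularity in the fields gives $Y_\zeta(|b|)Y_\zeta(-|b|)\ge Y_\zeta(b)Y_\zeta(-b)$. The Cauchy–Schwarz inequality then yields

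$$
\sqrt{Z_V(H)Z_V(-H)}\;Z_0(H')\ge\sum_\zeta\sqrt{Y_\zeta(b)Y_\zeta(-b)} .
$$

Next, $Y_\zeta(\pm b)=\sum_\sigma w_{V,\pm H'}(\pm\sigma)\,w_{0,H}(\zeta\sigma)$. A second use of Cauchy–Schwarz bounds the right-hand side from below by

$$
\sum_{\zeta,\sigma}\sqrt{w_{V,H'}(\sigma)\,w_{V,-H'}(-\sigma)}\;w_{0,H}(\zeta\sigma)
=B\sqrt{Z_V(H')Z_V(-H')}\;Z_0(H).
$$

This proves Eq. (14).

### D. Removal of the disorder

Let ${\rm logit}\,p=\ln\{p/(1-p)\}$. A random wall dominates an averaged wall with a slightly smaller parameter:

$$
[X(V_s)]_p\ge X(\bar V_q)\qquad\text{if }\ {\rm logit}\,p\ge{\rm logit}\,q+\varepsilon_k .\tag{15}
$$

Consider first a single frozen spin. Let $V$ and $V+g$ be supermodular, with $g$ as in Eq. (12). Constants do not affect $X$, so we may assume $0\le g\le\varepsilon_k$. On this interval the function $\psi(y)=\ln(1-q+qe^y)$ obeys $q\le\psi'\le p$.

The convex combination $V+qg$ is supermodular, and $\psi(g)-qg$ is increasing. Property (a) and FKG give

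$$
X(V+qg)\le X(V+\psi(g))=X(V)+\psi(y_1)-\psi(y_0).
$$

Here $e^{y_1}=\langle\varphi e^g\rangle/\langle\varphi\rangle$ and $e^{y_0}=\langle e^g\rangle$, with averages taken for the wall $V$. By FKG, $0\le y_0\le y_1\le\varepsilon_k$. Also $y_1-y_0=X(V+g)-X(V)$. Since $\psi'\le p$, we find

$$
X(V+qg)\le(1-p)X(V)+pX(V+g).
$$

Now number the lateral sites, and let $V^{(j)}$ be the average of $V_s$ over $s_{j+1},\dots,s_A$ with parameter $q$. Averaging preserves supermodularity and Eq. (12). The last inequality thus bounds $X(V^{(j-1)})$ by the average of $X(V^{(j)})$ over $s_j$ with parameter $p$. Iterating from $V^{(0)}=\bar V_q$ to $V^{(A)}=V_s$ proves Eq. (15).

For two random walls we need one more estimate. Let $\mu_s$ be positive probability densities such that reversing one $s_x$ changes $\ln\mu_s$ by at most $\varepsilon$, pointwise. Let $s$ and $s'$ each be distributed with $p=1/2$; they need not be independent. Then

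$$
\Big[\ln\sum\sqrt{\mu_s\mu_{s'}}\Big]\ge-A\varepsilon^2/8,\tag{16}
$$

where the sum over configurations may also be an integral.

To see this, apply Jensen's inequality with respect to the probability density $\pi=[\mu_s]$. It bounds the left-hand side from below by $\sum\pi\,([\ln\mu_s]-\ln[\mu_s])$. The bounded-difference inequality [18] states that $\ln[e^{G}]\le[G]+A\varepsilon^2/8$ if $G$ depends on $A$ independent variables and each changes it by at most $\varepsilon$. Taking $G=\ln\mu_s$ gives Eq. (16).

### E. Comparison of a weak field with a distant wall

Let $\Omega$ be a pure film with nonnegative fields. In the *long* system we attach $n$ further layers and a $+$ wall below $\Omega$. In the *short* system we instead apply a field $\eta=\beta a$ to the lowest layer of $\Omega$. We show that, for $u\in\Omega$,

$$
\langle\sigma_u\rangle_{\rm long}\le\langle\sigma_u\rangle_{\rm short}
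\qquad\text{if }\ \langle S_{x,n}\rangle_{\rm long}\le a\ \text{ for all }x .\tag{17}
$$

This is a nonlinear relative of the Simon–Lieb inequality [19]. For a single site it is a known mean-field bound [20]. Our proof adapts the conditioning on clusters that is familiar from random currents [21].

Take two copies $\sigma,\tilde\sigma$, with $\zeta=\sigma\tilde\sigma$ as before. Regard the fields common to both as bonds to an extra site $*$, with $\sigma_*=\tilde\sigma_*=1$. For each common bond,

$$
e^{J(\sigma_i\sigma_j+\tilde\sigma_i\tilde\sigma_j)}
=1+\delta_{\zeta_i,\zeta_j}\left(\cosh2J-1+\tilde\sigma_i\tilde\sigma_j\sinh2J\right).\tag{18}
$$

Expand the product over the common bonds. Let $\mathcal C$ be the set of sites connected to $u$ by bonds for which the second term is chosen.

Consider an average containing the factor $\tilde\sigma_u-\sigma_u$. Only terms with $\zeta=-1$ throughout $\mathcal C$ contribute. In these terms $*\notin\mathcal C$, we have $\sigma=-\tilde\sigma$ on $\mathcal C$, and the factor equals $2\tilde\sigma_u$. At fixed $\mathcal C$:

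- The bonds inside $\mathcal C$ give a polynomial in $\tilde\sigma$ with nonnegative coefficients.
- The common bonds leaving $\mathcal C$ give $1$.
- The other common bonds resum to their original weights.

Any monomial in $\tilde\sigma$ has a nonnegative sum over the spins of $\mathcal C$.

We first use this expansion to show that, in any ferromagnet with nonnegative fields,

$$
\Big\langle\prod_{r=1}^N(a-\sigma_{j_r})\Big\rangle\ge0
\qquad\text{if }\ \langle\sigma_{j_r}\rangle\le a\ \text{ for all }r.\tag{19}
$$

Sites may be repeated. We use induction on $N$, the case $N=0$ being trivial. Put $u=j_1$ and let $\Phi$ be the product of the other factors. With two identical copies,

$$
\langle(a-\sigma_u)\Phi\rangle=(a-\langle\sigma_u\rangle)\langle\Phi\rangle+\langle(\tilde\sigma_u-\sigma_u)\Phi(\sigma)\rangle .
$$

The first term is nonnegative by induction. In the second, the factors of $\Phi$ inside $\mathcal C$ become $a+\tilde\sigma_j$, with $a\ge0$, so the sum over the spins of $\mathcal C$ is nonnegative. The factors outside $\mathcal C$ are averaged in the ferromagnet with $\mathcal C$ deleted. By (ii) their magnetizations are still at most $a$, so this average is nonnegative by induction. This proves Eq. (19).

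Now let $\sigma$ describe the long system and $\tilde\sigma$ the short one, and expand $\langle\tilde\sigma_u-\sigma_u\rangle$ in the bonds and fields of $\Omega$ that they share. An Ising spin $i\in\mathcal C$ in the lowest layer of $\Omega$, at position $x$, carries the additional factor

$$
\exp\left(\tfrac12\beta\sigma_iS_{x,n}+\tfrac12\eta\tilde\sigma_i\right)
=\exp\left(\tfrac12\beta\tilde\sigma_i\,(a-S_{x,n})\right).
$$

Expand these exponentials and sum over the spins of $\mathcal C$. The result is a power series with nonnegative coefficients in the variables $a-\sigma_j$ of layer $n$. It is averaged in the long system with $\mathcal C$ deleted, where Eq. (19) applies. Every $\mathcal C$ therefore contributes a nonnegative amount, which proves Eq. (17).

## IV. Results

### A. Critical Casimir force at $p=1/2$

Let $H\ge0$ be the upper field. At $p=1/2$, spin reversal and Eq. (7) give

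$$
[\langle\sigma_u\rangle_{\beta s,H}]
=\tfrac12\left[\langle\sigma_u\rangle_{\beta s,H}-\langle\sigma_u\rangle_{\beta s,-H}\right]
\le\langle\sigma_u\rangle_{0,H}.
$$

Inserting this in Eq. (9), we find that the random wall is always at least as repulsive as an open one:

$$
F_{1/2}(L)\ge F_{+o}(L).\tag{20}
$$

For the opposite bound, define $p_k$ by ${\rm logit}\,p_k=\varepsilon_k$. Then $0\le p_k-1/2\le\beta m(k)$. Equation (15), followed by Eq. (13) and property (b), gives $[X(V_s)]_{p_k}\ge X(\bar V_{1/2})\ge X(0)$. For $X=\ln P$ this reads

$$
F_{p_k}(L)\le F_{+o}(L-k),\qquad 1\le k<L .\tag{21}
$$

It remains to remove the small bias. Up to a constant, $\sum_{\ell=L}^{2L-1}F_p(\ell)=-A^{-1}[R]_p$, where

$$
R=\ln Z_L(\beta s,\beta)-\ln Z_{2L}(\beta s,\beta).
$$

The derivative $\partial R/\partial h_x$ is the difference of $\langle S_{x,1}\rangle$ between the two films. Conditioning the thicker film on its layer $L+1$ and using Eq. (8), we see that this difference is at most $2m(L)$. Reversing one $s_x$ thus changes $R$ by at most $4\beta m(L)$. Hence, for $p\le p'$,

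$$
0\le\sum_{\ell=L}^{2L-1}\{F_p(\ell)-F_{p'}(\ell)\}\le4\beta\,(p'-p)\,m(L).\tag{22}
$$

Combining Eqs. (20)–(22) gives our first main result:

$$
\sum_{\ell=L}^{2L-1}\left|F_{1/2}(\ell)-F_{+o}(\ell)\right|
\le\sum_{j=1}^{k}\{F_{+o}(L-j)-F_{+o}(2L-j)\}+4\beta^2m(k)\,m(L).\tag{23}
$$

It holds in every dimension, at every temperature, and for all $1\le k<L$. Its right-hand side refers only to the pure $(+,o)$ film.

By Eqs. (4) and (5), the right-hand side is $O(kL^{-d}+k^{-\Delta}L^{-\Delta})$ for $k\le L/2$. If $2\Delta>d-1$, the choice $k=\lfloor L^{1-\lambda_1}\rfloor$ balances the two terms and gives

$$
\delta_L(F_{1/2},F_{+o})=O(L^{-\lambda_1}),\qquad
\lambda_1=\frac{2\Delta-d+1}{1+\Delta}.\tag{24}
$$

In three dimensions $\lambda_1\simeq0.242$. The scaling function at $p=1/2$ is therefore $\theta_{(+,o)}(\tau)$ for all $\tau$, on both sides of the critical point. The Harris condition on the pure exponent thus suffices even for frozen surface spins, that is, for an infinite random field.

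### B. Crossover behavior for $p\ne1/2$

Our second main result needs no scaling input. For every $p\in(1/2,1)$ there are integers $c$ and $L_0$, and a neighborhood of $\beta_c$, such that

$$
F_{++}(L)\le F_p(L)\le F_{++}(L+c)\tag{25}
$$

for all $\beta$ in this neighborhood and all $L,L_\parallel\ge L_0$.

The first inequality is monotonicity in $p$. For the second, define $q>1/2$ by ${\rm logit}\,q=\frac12{\rm logit}\,p$. By (iv) we can fix $k$ such that $4\beta M(k)<\frac12{\rm logit}\,p$ at $\beta_c$. By continuity, the same holds on a compact interval $I$ around $\beta_c$. Equation (15) then applies on $I$.

We next show that $\bar V_q$ exceeds $\bar V_{1/2}$ by at least a uniform field. Consider the covariance of $S_{x,1}$ and $S_{x,k}$ in the slab of $k$ layers, with surface fields bounded by $\beta$. Condition on all spins outside the column at $x$. Both conditional means increase with these spins. By FKG, the covariance is therefore at least the mean of the conditional covariance.

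The conditional covariance refers to a chain of $k$ spins with positive couplings and fields bounded by $2d\beta$. It is strictly positive. By compactness it exceeds a constant $\gamma>0$, independent of $L_\parallel$ and of $\beta\in I$.

Consequently, $\langle S_{x,k}\rangle$ grows by at least $2\beta\gamma$ when $s_x$ is raised, and it does not decrease when any other frozen spin is raised. Treating the arguments of Eq. (11) as real variables in $[-1,1]$, we obtain

$$
\frac{\partial(\bar V_q-\bar V_{1/2})}{\partial S_{x,k+1}}\ge\eta,\qquad
\eta\equiv\min_{\beta\in I}\,2\beta^2\gamma\,(q-\tfrac12)>0 .
$$

With $\Sigma=\sum_xS_{x,k+1}$, the function $\bar V_q-\bar V_{1/2}-\eta\Sigma$ is thus increasing.

Finally, use (iv) to fix $n>k$ with $\beta M(n)<\eta$ at $\beta_c$, and shrink $I$ so that this holds throughout $I$. Let $L,L_\parallel\ge L_0=2n$. In the long system of Sec. III E, a cube of side $2n-1$ fits around each site of layer $n$. FKG then gives $\langle S_{x,n}\rangle\le M(n)$ for any upper BC, so the hypothesis of Eq. (17) holds.

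We can now chain the comparisons:

$$
[X(V_s)]_p\ge X(\bar V_q)\ge X(\bar V_{1/2}+\eta\Sigma)\ge X(\eta\Sigma)\ge X_{\rm long}.\tag{26}
$$

The four steps use, in order, Eq. (15), FKG, Eq. (13), and Eq. (17). The last two also use property (b). The long system is a pure film with a $+$ lower wall, thicker than the original film by $c=n-k$ layers. The choice $X=\ln P$ proves Eq. (25).

The other choice of $X$ gives $\Gamma_p(L)\ge\Gamma_1(L+c)$, which controls the opposite bias $1-p$. By Eq. (10),

$$
\sum_{\ell=L}^{2L-1}(F_{+-}-F_{1-p})
=\sum_{\ell=L}^{2L-1}(F_{++}-F_p)+(\Gamma_1-\Gamma_p)(L)-(\Gamma_1-\Gamma_p)(2L).
$$

By monotonicity in $p$, each term on the left is nonnegative, while the first and last contributions on the right are nonpositive. The middle one is at most $\Gamma_1(L)-\Gamma_1(L+c)$. Hence

$$
\sum_{\ell=L}^{2L-1}\left|F_{1-p}(\ell)-F_{+-}(\ell)\right|
\le\sum_{\ell=L}^{L+c-1}\{F_{+-}(\ell)-F_{++}(\ell)\}.\tag{27}
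$$

Inserting Eq. (4) in Eqs. (25) and (27), we find for every fixed $p>1/2$

$$
\delta_L(F_p,F_{++})=O(1/L),\qquad\delta_L(F_{1-p},F_{+-})=O(1/L).\tag{28}
$$

An arbitrarily small bias therefore places the wall in the normal UC, for all $\tau$. The deviations are no larger than those produced by a shift $L\to L+c$, which is the form of correction assumed in the fits of Ref. [9].

The bounds also fix the sign of the force. The probability $P$ increases with $L$ for an open lower wall, by (ii), and decreases with $L$ for a $+$ wall, by (i). At fixed $L_\parallel$ the two forces have a common limit as $L\to\infty$. This limit is set by the largest transfer-matrix eigenvalue and vanishes as $L_\parallel\to\infty$. Thus $F_{++}\le0\le F_{+o}$ for infinite area. By Eqs. (20) and (25), thick near-critical films have $F_p\ge0$ for $p\le1/2$ and $F_p\le0$ for each fixed $p>1/2$.

Near $p=1/2$, Eqs. (5), (22), and (24) give

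$$
\delta_L(F_p,F_{+o})\le C'\left(|p-\tfrac12|\,L^{y_{h_1}}+L^{-\lambda_1}\right).\tag{29}
$$

Ordinary behavior persists whenever $|p-1/2|\ll L^{-y_{h_1}}$. A nontrivial crossover in a variable $(p-1/2)L^y$ therefore requires $y\le y_{h_1}$.

### C. Two disordered surfaces

Let $r$ denote a random wall with $p=1/2$. Two such walls are taken to be independent. Define

$$
u(L)=f_{1/2}(L)-f_{+o}(L),\qquad W(L)=f_{rr}(L)-f_{oo}(L)-2u(L).
$$

By Eq. (20), $u$ is nonincreasing. Our third main result is that, at every temperature and for $2k<L$,

$$
-\sum_{\ell=L-2k}^{L-1}\{F_{+o}(\ell)-F_{oo}(\ell)\}-4\beta^2m(k)^2\le W(L)\le8\beta^2m(k)^2 .\tag{30}
$$

For the lower bound, apply Eq. (14) to $V=V_s$. On the top layer take $H=\beta$, and let $H'$ be the field of an upper wall of type $t=r$ or $t=o$. Spin reversal gives $B=\sum\sqrt{\mu_s\mu_{-s}}$, with $\mu_s=\mu_{V_s,H'}$. By Eq. (12), reversing one $s_x$ changes $\ln\mu_s$ by at most $\varepsilon_k$. Taking logarithms, averaging, and using Eq. (16), we obtain

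$$
f_{rt}(L)-f_{ot}(L-k)\ge f_{1/2}(L)-f_{+o}(L-k)-2\beta^2m(k)^2 .
$$

Add this inequality for $t=r$ at thickness $L$ to the one for $t=o$ at thickness $L-k$. Since $f_{or}=f_{ro}$, the result is

$$
f_{rr}(L)-f_{oo}(L-2k)\ge u(L)+u(L-k)+f_{+o}(L)-f_{+o}(L-2k)-4\beta^2m(k)^2 .
$$

Together with $u(L-k)\ge u(L)$, this is the lower bound in Eq. (30).

For the upper bound we use reflection positivity, which was applied to Casimir forces between mirror images in Ref. [22]. Cutting the film at its midplane gives

$$
Z_L(h,h')=\int d\xi\;v_h(\xi)\,v_{h'}(\xi),\qquad v_h>0 .
$$

For odd $L$, $\xi$ is the configuration of the central layer. For even $L$, it is the set of Gaussian variables that decouple the central bonds, through $e^{\beta SS'}=e^{-\beta(S^2+S'^2)/2}\,\langle e^{\sqrt\beta\,\xi(S+S')}\rangle_\xi$.

In both cases $v_{\beta s}(\xi)$ is a linear combination of the $e^{V_s(\sigma)}$ with nonnegative coefficients independent of $s$. By Eq. (12), the densities $\mu_s=v_{\beta s}^2/\|v_{\beta s}\|^2$ satisfy the hypothesis of Eq. (16) with $\varepsilon=2\varepsilon_k$. Moreover,

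$$
Z_L(\beta s,\beta s')=\|v_{\beta s}\|\,\|v_{\beta s'}\|\int d\xi\,\sqrt{\mu_s\mu_{s'}},\qquad
\|v_{\beta s}\|\ge\frac{Z_L(\beta s,0)}{\sqrt{Z_L(0,0)}},
$$

where the second relation is the Cauchy–Schwarz inequality. It follows that

$$
f_{rr}\le2f_{ro}-f_{oo}+8\beta^2m(k)^2 .
$$

Integrating the magnetization inequality that precedes Eq. (20) from $H=0$ to $H=\beta$ gives $f_{ro}-f_{oo}\le u$. This completes the proof of Eq. (30).

For $L<L'\le2L$ we have the identity

$$
\sum_{\ell=L}^{L'-1}(F_{rr}-F_{oo})=W(L)-W(L')+2\sum_{\ell=L}^{L'-1}(F_{1/2}-F_{+o}).
$$

Assume $2\Delta>d-1$, and use Eqs. (4), (5), (24), and (30) with $k=\lfloor L^{1-\lambda_2}\rfloor$. Uniformly in $L'$,

$$
L^{d-1}\sum_{\ell=L}^{L'-1}\{F_{rr}(\ell)-F_{oo}(\ell)\}=O(L^{-\lambda_2}),\qquad
\lambda_2=\frac{2\Delta-d+1}{1+2\Delta}.\tag{31}
$$

In three dimensions $\lambda_2\simeq0.155$. The work done by the force between any two scaled separations is thus asymptotically that of the $(o,o)$ film, and the scaling functions agree.

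In the model of Ref. [10], infinitely strong Gaussian fields freeze the two outer layers into exactly such walls. Equation (31) shows that the departure from the $(o,o)$ curve found there at strong disorder is an effect of finite thickness.

## V. Summary

We have determined the surface UC of a wall with random local adsorption preference for all $p$, in a family of models that includes the one simulated in Ref. [9]. Opposite a $+$ wall, the scaling function of the force is of type $(+,-)$ for $p<1/2$, $(+,o)$ for $p=1/2$, and $(+,+)$ for $p>1/2$. Two unbiased random walls give the $(o,o)$ function. An unbiased disordered substrate thus realizes Dirichlet BC for the force, even when its local preference is maximal.

The inequalities (23), (25), (27), and (30) are unconditional. The rates in Eq. (28) use the pure scaling law (4). The asymptotic results for unbiased walls also use Eq. (5) and the Harris condition, which in $d=3$ rests on the numerical value of $y_{h_1}$. They do not cover the marginal case $d=2$.

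Three points remain open. First, for $p\le1/2$ and for two random walls, our estimates involve a sum over thicknesses, whereas Eq. (25) holds at each thickness. Second, we do not expect $\lambda_1$ and $\lambda_2$ to be optimal, since weak-disorder scaling [5,10] suggests a correction exponent $2\Delta-d+1\simeq0.55$. Third, for the crossover exponent we have shown only $y\le y_{h_1}$; the equality rests on the numerical evidence of Ref. [9].
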